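\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spin}{\mathrm{spin}}

\begin{document}

\title{Exotic spheres, self-coverings and the Jordan property of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Jordan property of the diffeomorphism group of a closed manifold depends on the smooth structure. In every dimension $n\geq 9$ there are homeomorphic closed smooth manifolds $X$ and $X'$ such that $\Diff(X')$ is Jordan and $\Diff(X)$ is not. In particular, the smooth and topological versions of Ghys's question have different answers for $X'$. The same method shows that the discrete degree of symmetry of a closed smooth manifold can exceed its smooth counterpart by an arbitrarily large amount.
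\end{abstract}

\section{Introduction}

Let $X$ be a closed connected smooth manifold, with diffeomorphism group $\Diff(X)$ and homeomorphism group $\Homeo(X)$. A group is \emph{Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index. Ghys asked whether $\Diff(X)$ is always Jordan (see the survey \cite{M23}).

The answer is positive when $\dim X\leq 3$, when $X$ has a map of nonzero degree to a torus, when $X$ is a homology sphere, and when $\chi(X)\neq 0$, by work of Mundet i Riera \cite{M10,M19} and Zimmermann \cite{Zi}. In each of these cases $\Homeo(X)$ was later shown to be Jordan as well \cite{M21,M22}. The answer is negative for $T^2\times S^2$, by Csik\'os, Pyber and Szab\'o \cite{CPS1}, and for many related manifolds \cite{M17}. In all these examples the smooth structure plays no role, which leads to the following question.

\begin{problem}
Is the Jordan property of $\Diff(X)$ determined by the homeomorphism type of $X$? If $\Diff(X)$ is Jordan, must $\Homeo(X)$ be Jordan?
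\end{problem}

We answer both parts in the negative.

\begin{theorem}\label{main}
For every $n\geq 9$ there are homeomorphic closed connected smooth $n$-manifolds $X$ and $X'$ such that
\begin{enumerate}
\item[(i)] $\Diff(X)$ is not Jordan;
\item[(ii)] $\Diff(X')$ is Jordan.
\end{enumerate}
When $n=9$ or $10$, one can take $X'=X\#\Sigma$ for an exotic sphere $\Sigma$.
\end{theorem}

\begin{corollary}
For every $n\geq 9$ there is a closed smooth $n$-manifold whose diffeomorphism group is Jordan and whose homeomorphism group is not.
\end{corollary}

As far as we know, these are the first such examples in any dimension. Our method says nothing about dimensions $4$ to $8$.

Exotic structures have long been known to destroy symmetry. Assadi and Burghelea \cite{AB} proved that $T^n\#\Sigma$ has no nontrivial smooth circle action when $\Sigma$ is exotic. Large finite groups are harder to destroy: Mundet i Riera \cite{M21} showed that in high dimensions every exotic $n$-torus has effective smooth actions of $(\Z/r)^n$ for arbitrarily large $r$.

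Our second result concerns such abelian actions. The \emph{discrete degree of symmetry} of $X$ is the largest $k$ for which $(\Z/r)^k$ acts effectively and continuously on $X$ for arbitrarily large $r$. Allowing only smooth actions defines the \emph{smooth} discrete degree of symmetry. Mundet i Riera \cite[Section 5]{M23} asked whether the two numbers can differ. We show that their difference is unbounded.

\begin{theorem}\label{disc}
Let $k\geq 1$, and let $n(k)$ be the least integer which is at least $5k$ and congruent to $1$ modulo $8$. For every $n\geq n(k)$ there are homeomorphic closed connected smooth $n$-manifolds $X$ and $X'$ such that
\begin{enumerate}
\item[(i)] $(\Z/2^j)^k$ acts freely and smoothly on $X$ for every $j$;
\item[(ii)] the finite subgroups of $\Diff(X')$ have bounded order.
\end{enumerate}
Thus $X'$ has discrete degree of symmetry at least $k$ and smooth discrete degree of symmetry $0$.
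\end{theorem}

\begin{remark}
The main difficulty is that exotic spheres have finite order. If $G$ acts effectively on $X$ by orientation-preserving diffeomorphisms, then it acts on the connected sum of $X$ with $|G|$ copies of $\Sigma$, attached along a free orbit. So $G$ acts on $X\#\Sigma$ whenever $|G|$ is congruent to $1$ modulo the order of $\Sigma$.
\end{remark}

We avoid this difficulty by confining the relevant symmetry to the prime $2$. Using the Baumslag--Solitar relation $tat^{-1}=a^2$, we construct a bundle $M\to S^1$ which is isomorphic to its pullback under the double cover of $S^1$. All rotations of $2$-power order lift to periodic diffeomorphisms of $M$, while rotations of large odd order are excluded by twisted cohomology over $\Z[1/2]$. An exotic sphere with nonzero $\alpha$-invariant is then used to obstruct the large $2$-groups.

Several ingredients come from earlier work. Equivariant maps to tori were applied to Ghys's question in \cite{M10,M21}. The Heisenberg actions behind Theorem \ref{main}(i) are those of Zarhin \cite{Za} and Csik\'os--Pyber--Szab\'o \cite{CPS1}. Self-covering mapping tori appear as a source of large cyclic actions in \cite{vL,M21}, following Cappell, Weinberger and Yan \cite{CWY}. Collins and Levin \cite{CL} found automorphisms of unbounded finite order of Baumslag--Solitar groups, and Daura Serrano \cite{DS} discusses them in connection with the Jordan property.

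Section \ref{rot} contains two general restrictions on rotation numbers. In Section \ref{self} we construct the manifold $M$. The manifolds $X$ and $X'$ are defined in Section \ref{exotic}, where Theorem \ref{disc} is proved. Section \ref{sphere} treats the elements with zero rotation numbers, and the last section proves Theorem \ref{main}.

\section{Rotation numbers}\label{rot}

Let $Y$ be a closed connected oriented smooth manifold. A quantity is \emph{bounded} if it has an upper bound independent of the finite group acting on $Y$. We call a finite subgroup $G<\Diff(Y)$ \emph{cohomologically trivial} if it acts trivially on $H^*(Y;\Z)$. Such a group preserves the orientation. By Minkowski's theorem, the automorphism group of a finitely generated abelian group has finite subgroups of bounded order. Hence every finite subgroup of $\Diff(Y)$ has a cohomologically trivial subgroup of bounded index.

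Let $G$ be cohomologically trivial and let $x\in H^1(Y;\Z)=\Hom(\pi_1(Y),\Z)$. Averaging gives a $G$-invariant closed $1$-form representing $x$. Integrating it, we obtain a smooth map $f_x:Y\to S^1=\R/\Z$ representing $x$ and a homomorphism $\rho_x:G\to\R/\Z$ such that
\[
f_x(gy)=f_x(y)+\rho_x(g)\qquad (g\in G,\ y\in Y).
\]
We call $\rho_x(g)$ the \emph{rotation number} of $g$. The group $\rho_x(G)$ is cyclic.

Suppose that $x:\pi_1(Y)\to\Z$ is onto, with kernel $K$. Then
\[
\hat Y=\{(y,\theta)\in Y\times\R : f_x(y)=\theta \bmod \Z\}
\]
is the connected cover of $Y$ with fundamental group $K$. Its deck group is generated by $T(y,\theta)=(y,\theta+1)$. If $\rho_x(g)=1/r$, then $g$ has the lift $\hat g(y,\theta)=(gy,\theta+1/r)$, and
\begin{equation}\label{root}
\hat g^{\,re}=T^e,\qquad\text{where $e$ is the order of $g^r$.}
\end{equation}

\begin{lemma}\label{free}
Suppose that the epimorphism $x:\pi_1(Y)\to\Z$ factors through an epimorphism onto the free group $F_2$. Then $|\rho_x(G)|$ is bounded as $G$ ranges over the cohomologically trivial groups.
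\end{lemma}

\begin{proof}
The $\Q[T^{\pm1}]$-module $H=H_1(\hat Y;\Q)$ is finitely generated. The group $K$ maps onto the kernel of $F_2\to\Z$, which is free of infinite rank. So $H$ has infinite dimension over $\Q$, and its rank $\lambda$ over $\Q[T^{\pm1}]$ is positive.

Let $r=|\rho_x(G)|$ and choose $g$ with $\rho_x(g)=1/r$. By (\ref{root}), $H$ is finitely generated over $\Q[\hat g^{\pm1}]$, say of rank $\mu$. Its rank over $\Q[T^{\pm e}]=\Q[\hat g^{\pm re}]$ is then both $e\lambda$ and $re\mu$. Hence $r$ divides $\lambda$.
\end{proof}

Now let $\sigma$ be a spin structure on $Y$, and let $\mathbf y=(y_1,\dots,y_m)$ be classes in $H^1(Y;\Z)$, where $m\geq0$. They determine a homotopy class of maps $Y\to T^m$. A regular fibre of such a map has framed normal bundle, so it inherits a spin structure. Its bordism class
\[
[Y,\sigma,\mathbf y]\in\Omega^{\spin}_{\dim Y-m}
\]
is independent of the map and of the regular value. For $m=0$ it is the class of $(Y,\sigma)$.

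\begin{lemma}\label{spin}
Suppose that $Y$ is spin and that the epimorphism $x:\pi_1(Y)\to\Z$ has finitely generated kernel $K$. Let $g$ generate a cohomologically trivial group of order $r=2^j>|\Hom(K,\Z/2)|$, with
\[
\rho_x(g)=1/r,\qquad \rho_{y_1}(g)=\dots=\rho_{y_m}(g)=0.
\]
Then $[Y,\sigma,\mathbf y]$ is divisible by $2$ for some spin structure $\sigma$ on $Y$.
\end{lemma}

\begin{proof}
We first show that $Y_1=Y/\langle g^{r/2}\rangle$ is spin. It is a manifold because $\rho_x(g^{r/2})=1/2$. The diffeomorphism $\hat g$ permutes the isomorphism classes of spin structures on $\hat Y$, and there are $|\Hom(K,\Z/2)|<r$ of these. A structure pulled back from $Y$ is fixed by $T=\hat g^{\,r}$. The length of its orbit is therefore a power of $2$ smaller than $r$, so it is fixed by $\hat g^{\,r/2}$. Lift $\hat g^{\,r/2}$ to an automorphism of the corresponding spin bundle. Since $\hat g^{\,r/2}$ generates a free proper action of $\Z$, the quotient bundle is a spin structure on $\hat Y/\langle\hat g^{\,r/2}\rangle=Y_1$.

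Next, for a spin manifold $Q$ with a map $F:Q\to S^1$, put
\[
Q'=\{(q,\theta)\in Q\times S^1:F(q)=2\theta\}.
\]
Give $Q'$ the spin structure pulled back from $Q$ and then twisted by the mod $2$ class of the map $\theta:Q'\to S^1$. The construction applies equally to bordisms, so it defines a homomorphism
\[
\tau:\Omega^{\spin}_\ell(S^1)\to\Omega^{\spin}_\ell.
\]
Let $S^1_b$ be the circle with its bounding spin structure. The group $\Omega^{\spin}_\ell(S^1)\cong\Omega^{\spin}_\ell\oplus\Omega^{\spin}_{\ell-1}$ is generated by constant maps $Q\to S^1$ and by projections $N\times S^1_b\to S^1$. The value of $\tau$ on a constant map is $2[Q]$. The connected double cover of $S^1_b$ inherits the nonbounding structure, which the twist changes back to the bounding one. So the value of $\tau$ on a projection is $[N\times S^1_b]=0$. Hence the image of $\tau$ lies in $2\Omega^{\spin}_\ell$.

The map $2f_x$ descends to $F:Y_1\to S^1$, and $y\mapsto([y],f_x(y))$ identifies $Y$ with $Y_1'$. Let $\sigma$ be the resulting spin structure on $Y$. The map $(f_{y_1},\dots,f_{y_m})$ also descends to $Y_1$. If $Q\subset Y_1$ is a regular fibre of it, then $Q'$ is a regular fibre in $Y$. Therefore $[Y,\sigma,\mathbf y]=\tau[Q,F|_Q]$ is divisible by $2$.
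\end{proof}

\section{Self-covering manifolds}\label{self}

\subsection{The construction}

Fix $d\geq4$ and let $\Lambda=\langle a,t\mid tat^{-1}=a^2\rangle$. Build a compact spin $(d+1)$-manifold $W$ from a ball, two $1$-handles and one $2$-handle according to this presentation. The framing of the $2$-handle is chosen so that a spin structure extends over it. Put $A=\partial W$. Since $W$ is obtained from $A$ by attaching handles of index at least $d-1\geq3$, we have $\pi_1(A)=\Lambda$, and every spin structure on $A$ extends over $W$.

The space of orientation-preserving embeddings $D^d\to A$ is homotopy equivalent to the oriented frame bundle of $A$. Its fundamental group is thus a central extension of $\Lambda$ by a group of order at most $2$. For lifts $\hat a,\hat t$ of $a,t$, we have $\hat t\hat a\hat t^{-1}=\hat a^2z$ with $z$ central and $z^2=1$. After replacing $\hat a$ by $\hat az$, we get $\hat t\hat a\hat t^{-1}=\hat a^2$. Represent $\hat a$ by a smooth loop of embeddings $\gamma_\theta:D^d\to A$, $\theta\in S^1$. Then the loops $\theta\mapsto\gamma_\theta$ and $\theta\mapsto\gamma_{2\theta}$ are freely homotopic.

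Fix an orientation-reversing embedding $\iota:D^d\to T^d$. Consider the two tubes
\[
\{(\gamma_\theta(v),\theta)\}\subset A\times S^1,\qquad \{(\iota(v),\theta)\}\subset T^d\times S^1,
\]
both parametrized by $(v,\theta)\in D^d\times S^1$. Remove their interiors and glue the boundaries by these parametrizations. The result is a closed oriented $(d+1)$-manifold $M$, which is a smooth bundle over $S^1$ with fibre $A\#T^d$.

\begin{lemma}\label{cover}
For every $j$ there is a free smooth action of $\Z/2^j$ on $M$ whose generator covers the rotation of $S^1$ by $2^{-j}$.
\end{lemma}

\begin{proof}
The pullback of $M\to S^1$ under $\theta\mapsto2\theta$ is given by the same construction applied to the loop $\gamma_{2\theta}$. A smooth homotopy of loops gives a bundle over $S^1\times[0,1]$, so this pullback is isomorphic to $M$ as a bundle over $S^1$. By induction, so is the pullback under $\theta\mapsto2^j\theta$. Its deck transformations give the action.
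\end{proof}

Let $s$ be the class of the circle factor of $A\times S^1$, and let $b_1,\dots,b_d$ be the standard basis of $\pi_1(T^d)=\Z^d$. The core of the first tube represents $as$. By van Kampen's theorem,
\begin{equation}\label{pi}
\pi_1(M)=(\Lambda*\Z^d)\rtimes\langle s\rangle,\qquad [s,\Lambda]=1,\qquad s^{-1}bs=aba^{-1}\quad(b\in\Z^d).
\end{equation}
So $H_1(M;\Z)$ is free abelian on $s,t,b_1,\dots,b_d$. Let $s^*,t^*,b_1^*,\dots,b_d^*$ be the dual basis. Collapsing the summand $A$ in each fibre gives a map $M\to T^d\times S^1$ of degree one. Hence the cup product $b_1^*\cdots b_d^*s^*$ generates $H^{d+1}(M;\Z)$.

\subsection{Spin structures}

We use two standard facts about the $\alpha$-invariant (see \cite{Hi} and \cite[Chapter II, \S\S7--8]{LM}).
\begin{itemize}
\item It is a homomorphism of graded rings $\alpha:\Omega_*^{\spin}\to KO_*$. Here $KO_3=0$, and $KO_\ell=\Z/2$ for $\ell\equiv1,2\pmod 8$.
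\item For every $\ell\geq9$ with $\ell\equiv1,2\pmod8$, there is a homotopy $\ell$-sphere $\Sigma$ with $\alpha(\Sigma)\neq0$. This is due to Adams and Milnor.
\end{itemize}

\begin{lemma}\label{alpha}
The manifold $M$ is spin, and $\alpha(M,\sigma)=0$ for every spin structure $\sigma$.
\end{lemma}

\begin{proof}
Twisting a spin structure on $A\times S^1$ by the class of the circle factor changes its restriction to the tube. So there are spin structures on $A\times S^1$ and $T^{d+1}$ which match along the tubes, and $M$ is spin.

Attach $D^d\times S^1\times[0,1]$ to $(A\times S^1\sqcup T^{d+1})\times[0,1]$ along the two tubes at one end. This gives a bordism from $A\times S^1\sqcup T^{d+1}$ to $M$. Up to homotopy, it is obtained from $M$ by attaching cells of dimensions $d$ and $d+1$. Since $d\geq4$, the structure $\sigma$ extends over it. Therefore
\[
\alpha(M,\sigma)=\alpha(A\times S^1)+\alpha(T^3\times T^{d-2})
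\]
for suitable spin structures on the right. Every spin structure on a product is a product of spin structures. The first term vanishes because $A$ bounds with each of its spin structures, and the second vanishes because $KO_3=0$.
\end{proof}

\subsection{Rotations of odd order}

\begin{lemma}\label{odd}
Let $Y$ be a closed connected oriented smooth manifold with $\pi_1(Y)=\pi_1(M)\times\pi'$. Regard $s^*$ as a class on $Y$ vanishing on $\pi'$. Then the odd part of $|\rho_{s^*}(G)|$ is bounded as $G$ ranges over the cohomologically trivial groups.
\end{lemma}

\begin{proof}
Put $R=\Z[1/2]$ and $K=\ker s^*=(\Lambda*\Z^d)\times\pi'$. Define $\chi:K\to R^\times$ by $\chi(y)=2^{t^*(y)+b_1^*(y)}$. We consider cocycles $c:K\to R$, that is, maps with $c(yy')=c(y)+\chi(y)c(y')$. The coboundaries are the maps $y\mapsto(\chi(y)-1)v$ with $v\in R$. Since $K$ is finitely generated,
\[
V=H^1(K;R_\chi)/\text{torsion}
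\]
is a free $R$-module of finite rank $D$.

Let $U$ be the automorphism of $V$ induced by $(Uc)(y)=c(s^{-1}ys)$. We claim that
\begin{equation}\label{unip}
U\neq1,\qquad (U-1)^2=0.
\end{equation}
Let $c_0$ be the cocycle which vanishes on $\Lambda$ and $\pi'$ and equals $1-\chi$ on $\Z^d$. For any cocycle $c$ and any $b\in\Z^d$, we have $c(aba^{-1})=c(b)+(1-\chi(b))c(a)$. So (\ref{pi}) gives
\[
Uc-c=c(a)\,c_0 .
\]
As $c_0(a)=0$, it follows that $(U-1)^2=0$. A coboundary vanishing at $t$ is zero, so $c_0$ is nonzero in $V$. The affine action of $\Lambda$ on $R$ given by $a(v)=v+1$ and $t(v)=2v$ provides a cocycle with $c(a)=1$, which we extend by zero on $\Z^d$ and $\pi'$. Thus $U\neq1$, and (\ref{unip}) holds.

Let $E$ be the group of all lifts of elements of $G$ to the universal cover of $Y$. It contains $\pi_1(Y)$ as a normal subgroup. Conjugation by $E$ preserves every homomorphism $\pi_1(Y)\to\Z$, so it preserves $K$ and $\chi$. We obtain a representation
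\[
\lambda:E\to\mathrm{GL}(V),\qquad(\lambda(h)c)(y)=c(h^{-1}yh).
\]
Here $\lambda(s)=U$, and an element $h\in K$ acts as the scalar $\chi(h)^{-1}$.

Let $r=|\rho_{s^*}(G)|$, choose $g$ with $\rho_{s^*}(g)=1/r$, and let $\tilde g\in E$ be a lift of $\hat g$. By (\ref{root}), $\tilde g^{\,re}\in s^eK$. So $\lambda(\tilde g)^{re}$ is a scalar multiple of $U^e$. Write $\lambda(\tilde g)=SU'$ for the multiplicative Jordan decomposition over $\Q$, with $S$ semisimple and $U'$ unipotent. By uniqueness of this decomposition, $S^{re}$ is scalar and $U'^{\,re}=U^e$. In particular $U'=1+\frac1r(U-1)$.

The ratios of the eigenvalues of $S$ are roots of unity in a number field of degree at most $D!$. Hence there is a positive integer $N$, depending only on $D$, such that $S^N$ is a rational scalar $\kappa$. Then
\[
\lambda(\tilde g)^N=\kappa\Bigl(1+\frac Nr(U-1)\Bigr).
\]
Taking determinants gives $\kappa^D\in R^\times$, so $\kappa\in R^\times$. Therefore $\frac Nr(U-1)$ preserves $V$. If $w$ is a nonzero entry of $U-1$ in a fixed basis of $V$, then $Nw/r\in\Z[1/2]$. This bounds the odd part of $r$.
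\end{proof}

\section{Symmetries of the exotic manifolds}\label{exotic}

Let $M_1,\dots,M_k$, $k\geq1$, be manifolds as in Section \ref{self}, of any dimensions at least $5$. Let $Z$ be a point or $S^1\times S^2$. Put
\[
X_0=M_1\times\dots\times M_k\times Z,
\]
and assume that $\ell=\dim X_0$ is congruent to $1$ or $2$ modulo $8$. Then $\ell\geq9$. Let $\Sigma$ be a homotopy $\ell$-sphere with $\alpha(\Sigma)\neq0$. To adjust the dimension, let $P$ be a point if $m=0$, and let $P=T^m\#T^m$ if $m\geq2$. Define
\[
X=X_0\times P,\qquad X'=(X_0\#\Sigma)\times P .
\]
These are spin manifolds of dimension $n=\ell+m$. Since $X_0\#\Sigma$ is homeomorphic to $X_0$, they are homeomorphic. We identify their fundamental groups and their cohomology rings accordingly.

The factors provide a basis $\mathcal B$ of $H^1(X';\Z)$, whose elements are of two kinds.
\begin{itemize}
\item The \emph{fibred} classes are the class $s^*$ of each $M_i$ and, if $Z=S^1\times S^2$, the generator $u$ of $H^1(Z;\Z)$. By (\ref{pi}), their kernels in $\pi_1(X')$ are finitely generated.
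\item The \emph{rigid} classes are the classes $t^*$ and $b_j^*$ of each $M_i$, and the $2m$ coordinate classes of $P$.
\end{itemize}
Lemma \ref{free} applies to every rigid class. Indeed, by (\ref{pi}), $\pi_1(M_i)$ maps onto the free group on $t$ and $b_j$. Also $\pi_1(P)$ maps onto $\Z^m*\Z^m$, and hence onto the free group on one coordinate from each factor.

Let $\mathbf y=(y_1,\dots,y_m)$ be the coordinate classes of the first summand of $P$. The collapsing map $P\to T^m$ has a regular value with exactly one preimage. So for any spin structure $\sigma$ on $X'$, the class $[X',\sigma,\mathbf y]$ is represented by $X_0\#\Sigma$ with some spin structure. By Lemma \ref{alpha} and multiplicativity, $\alpha$ vanishes on $X_0$ for all spin structures. Therefore
\begin{equation}\label{nonzero}
\alpha[X',\sigma,\mathbf y]=\alpha(\Sigma)\neq0\ \text{ in }\Z/2,\qquad\text{for every }\sigma.
\end{equation}

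For a cohomologically trivial group $G<\Diff(X')$, write
\[
\rho=(\rho_x)_{x\in\mathcal B}:G\to(\R/\Z)^{\mathcal B}.
\]

\begin{lemma}\label{two}
Let $G<\Diff(X')$ be cohomologically trivial. If $g\in G$ has $2$-power order and $\rho$ is injective on $\langle g\rangle$, then the order of $g$ is bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{free}, after replacing $g$ by a bounded power we may assume that $\rho_x(g)=0$ for all rigid classes $x$. Let $r$ be the order of $g$. As $r$ is a power of $2$, there is a fibred class $x$ for which $\rho_x(g)$ has order $r$. Changing the generator of $\langle g\rangle$, we may assume that $\rho_x(g)=1/r$. By (\ref{nonzero}), no class $[X',\sigma,\mathbf y]$ is divisible by $2$. So Lemma \ref{spin} gives $r\leq|\Hom(\ker x,\Z/2)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $Z$ be a point. Take $\ell=n$ if $n\leq n(k)+1$, and $\ell=n(k)$ otherwise. Put $m=n-\ell$. Since $\ell\geq5k$, we can choose $M_1,\dots,M_k$ with dimensions summing to $\ell$. Lemma \ref{cover}, applied to each factor, gives (i).

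For (ii), it suffices to bound the order of a cohomologically trivial group $G<\Diff(X')$. The classes $s^*$ and $b_j^*$ of the $M_i$, together with $\mathbf y$, are $n$ classes whose product generates $H^n(X';\Z)$. The corresponding maps $f_x$ define a map $f:X'\to T^n$ of degree $\pm1$ which is invariant under $\ker\rho$. The fixed sets of the nontrivial elements of $G$ have dimension less than $n$, so $f$ has a regular value outside their images. The group $\ker\rho$ acts freely on the preimage of this value and preserves the local degrees. Hence $|\ker\rho|$ divides $\deg f$, and $\rho$ is injective.

By Lemmas \ref{free} and \ref{odd}, the elements of odd order in $G$ have bounded order. By Lemma \ref{two}, so do the elements of $2$-power order. Thus $G$ is a subgroup of bounded exponent in the torus $(\R/\Z)^{\mathcal B}$, and its order is bounded.
\end{proof}

\section{Actions in the presence of a sphere factor}\label{sphere}

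From now on $k=1$, $M_1=M$ and $Z=S^1\times S^2$. Thus
\[
X=B\times S^2,\qquad B=M\times S^1\times P .
\]
The kernel of $\rho$ need no longer be trivial. Let $\omega\in H^2(X';\Z)=H^2(X;\Z)$ be the pullback of a generator of $H^2(S^2;\Z)$. By the K\"unneth formula, $\omega^2=0$, and multiplication by $\omega$ is a split injection $H^j(X';\Z)\to H^{j+2}(X';\Z)$ for $j=0,1$. Let $\epsilon\geq1$ be the exponent of the torsion subgroup of $H^3(X';\Z)$.

For a finite group $H$ acting on $X'$, we say that a class in $H^2(X';\Z)$ \emph{extends for $H$} if it is the restriction of a class in the Borel cohomology $H^2_H(X';\Z)$.

\begin{lemma}\label{extend}
Let $H<\Diff(X')$ be cohomologically trivial.
\begin{enumerate}
\item[(i)] The class $8\epsilon\omega$ extends for $H$.
\item[(ii)] If $H\cong(\Z/8)^2$, then $\omega$ extends for the subgroup $4H\cong(\Z/2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
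We use the multiplicative spectral sequence
\[
E_2^{i,j}=H^i(H;H^j(X';\Z))\Longrightarrow H^{i+j}_H(X';\Z),
\]
in which the coefficients are trivial modules. Since $H^1(X';\Z)$ is torsion-free, $E_2^{1,1}=0$, and so $E_3^{3,0}=H^3(H;\Z)$.

(i) We have $2\omega\,d_2\omega=d_2(\omega^2)=0$. Multiplication by $\omega$ is injective on $E_2^{2,1}$, so $2d_2\omega=0$. Thus $v=d_3(2\omega)\in H^3(H;\Z)$ is defined. Applying $d_3$ to $(2\omega)^2=0$ shows that $4\omega v$ vanishes in $E_3^{3,2}$. In other words, it lies in $d_2(E_2^{1,3})$. The group $E_2^{1,3}=\Hom(H,H^3(X';\Z))$ is killed by $\epsilon$, so $4\epsilon\omega v=0$ in $E_2^{3,2}$. Multiplication by $\omega$ is injective on $E_2^{3,0}$, so $4\epsilon v=0$. Hence $8\epsilon\omega$ survives to $E_\infty$.

(ii) In the basis $\mathcal B$, the element $d_2\omega$ has components in $H^2(H;\Z)=\Hom(H,\Q/\Z)$. They are killed by $2$, so they vanish on $2H\cong(\Z/4)^2$. Thus $d_2\omega=0$ in the spectral sequence for $2H$, and $d_3\omega\in H^3(2H;\Z)$ is defined. For a finite abelian group $C$ there is a natural isomorphism $H^3(C;\Z)\cong\Hom(\bigwedge^2C,\Q/\Z)$. The map $\bigwedge^2(4H)\to\bigwedge^2(2H)\cong\Z/4$ sends a generator to four times a generator, so it is zero. Therefore both $d_2\omega$ and $d_3\omega$ vanish for $4H$.
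\end{proof}

\begin{lemma}\label{stab}
Let $G<\Diff(X')$ be cohomologically trivial and let $H\leq\ker\rho$ be a $p$-group. Suppose that $N\omega$ extends for $H$, where $N\geq1$. Then there is a point $z\in X'$ such that
\begin{enumerate}
\item[(i)] the index of the stabilizer $H_z$ in $H$ divides $N$;
\item[(ii)] as a representation of $H_z$, the space $T_zX'$ is the sum of a trivial representation and a faithful representation $H_z\to\mathrm{SO}(2)$. In particular, $H_z$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $f_x$ for $x=s^*,b_1^*,\dots,b_d^*,u,y_1,\dots,y_m$ define an $H$-invariant map $f:X'\to T^{n-2}$. The product of these classes with $\omega$ generates $H^n(X';\Z)$. So a regular fibre $F$ of $f$ is a closed oriented surface, possibly disconnected, with $\langle\omega,[F]\rangle=\pm1$.

For $z\in F$, the group $H_z$ acts faithfully on $T_zX'$ because $X'$ is connected. It preserves the orientation, and it acts trivially on $T_zX'/T_zF$ because $f$ is invariant. Thus (ii) holds at every point of $F$. It follows that $F\to F/H$ is a branched covering of oriented surfaces of degree $|H|$.

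Choose $z\in F$ with $q=|H_z|$ maximal. As $H$ is a $p$-group, the order of every stabilizer on $F$ divides $q$. Consider the Leray spectral sequence of $F\times_HEH\to F/H$. The stalks of its coefficient sheaves are the integral cohomology groups of the stabilizers. These vanish in degree $1$ and are killed by $q$ in degree $2$. Hence $q$ times any class in $H^2_H(F;\Z)$ comes from $H^2(F/H;\Z)$. In particular, $qN\omega|_F$ is pulled back from $F/H$. Evaluating on $[F]$ shows that $|H|$ divides $qN$, which is (i).
\end{proof}

\begin{corollary}\label{rank}
If a cohomologically trivial subgroup of $\Diff(X')$ is isomorphic to $(\Z/2^j)^2$, then $j$ is bounded.
\end{corollary}

\begin{proof}
Let $G$ be such a group with $j\geq3$, and let $H\cong(\Z/2)^2$ be its subgroup of elements of order at most $2$. By Lemma \ref{extend}(ii), $\omega$ extends for $H$. If $H$ were contained in $\ker\rho$, then Lemma \ref{stab} with $N=1$ would make it cyclic. So some involution of $G$ lies outside $\ker\rho$. It is a power of an element $g\in G$ of order $2^j$, and $\rho$ is injective on $\langle g\rangle$. Now apply Lemma \ref{two}.
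\end{proof}

\section{Proof of Theorem \ref{main}}

The reduction to $p$-groups uses the following theorem of Csik\'os, Pyber and Szab\'o \cite[Theorem 1.4]{CPS2}, whose proof relies on the classification of finite simple groups.

\begin{lemma}\label{nil}
For a closed manifold $Y$, every finite subgroup of $\Homeo(Y)$ has a nilpotent subgroup whose index is bounded in terms of $Y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ and $X'$ as in Section \ref{sphere}. If $n=10$, let $\dim M=7$ and $m=0$. Otherwise let $\dim M=6$ and $m=n-9$. Then $\ell$ is $10$ or $9$, respectively, and $\dim X=n$.

\medskip
(i) Let $r=2^j$ with $j\geq1$. Define diffeomorphisms of $\R^2\times\mathbb C$ by
\[
\varphi(\theta_1,\theta_2,w)=(\theta_1+\tfrac1r,\theta_2,w),\qquad
\psi(\theta_1,\theta_2,w)=(\theta_1,\theta_2+\tfrac1r,e^{2\pi i\theta_1}w).
\]
Their commutator multiplies $w$ by a primitive $r$-th root of unity. The elements $\varphi^r$ and $\psi^r$ are central in $\langle\varphi,\psi\rangle$, and the quotient of $\R^2\times\mathbb C$ by them is a Hermitian line bundle $L\to T^2$ of degree $\pm r$. The Heisenberg group
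\[
H_r=\langle\varphi,\psi\rangle/\langle\varphi^r,\psi^r\rangle
\]
has order $r^3$. It acts effectively on the sphere bundle $S(L\oplus\R)$, covering the action of $(\Z/r)^2$ on $T^2$ by translations. This sphere bundle is trivial, because $r$ is even and oriented vector bundles of rank $3$ over $T^2$ are classified by $w_2$.

By Lemma \ref{cover}, $(\Z/r)^2$ acts on $B=M\times S^1\times P$ so that the natural map $B\to S^1\times S^1$ is equivariant. Hence $H_r$ acts smoothly and effectively on the fibre product
\[
B\times_{T^2}S(L\oplus\R)\cong B\times S^2=X .
\]
The image in $(\Z/r)^2$ of an abelian subgroup of $H_r$ is isotropic for the nondegenerate commutator pairing, so it has order at most $r$. Every abelian subgroup of $H_r$ therefore has index at least $r$. Thus $\Diff(X)$ is not Jordan.

\medskip
(ii) It is enough to find a constant $c$, independent of the prime $p$, such that every cohomologically trivial $p$-group $G<\Diff(X')$ has an abelian subgroup of index at most $c$. Indeed, such a group is then abelian when $p>c$. A cohomologically trivial nilpotent group is the product of its Sylow subgroups, so it has an abelian subgroup of index at most $c^c$. Lemma \ref{nil} and Minkowski's theorem then finish the proof.

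So let $G$ be a cohomologically trivial $p$-group, and put $G_0=\ker\rho$. All bounds below are independent of $p$.

\medskip
\noindent\emph{Step 1: a normal cyclic subgroup.}
Apply Lemma \ref{stab} to $G_0$ with $N=8\epsilon$, as allowed by Lemma \ref{extend}(i). We get a point $z$ whose stabilizer $C_1$ in $G_0$ is cyclic, of index $i\leq8\epsilon$. Let $C$ be the subgroup generated by the $i$-th powers of the elements of $G_0$. An element of $G_0$ permutes the $i$ cosets of $C_1$ in cycles of $p$-power length, so its $i$-th power lies in $C_1$. Thus $C\leq C_1$, and $[C_1:C]$ divides $i$. So $C$ is a cyclic normal subgroup of $G$ fixing $z$, and $[G_0:C]$ divides $\kappa=i^2$.

\medskip
\noindent\emph{Step 2: its centralizer has bounded index.}
We may assume that $C\neq1$. Let $\beta$ be the maximum of $\dim H^*(X';\mathbb F_p)$ over all primes. By the Smith inequality for $p$-groups \cite[Chapter III]{Br}, the fixed set of $C$ has at most $\beta$ components. So the component containing $z$ is preserved by a subgroup of $G$ of index at most $\beta$.

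The tangent representation of $C$ is constant along this component, up to isomorphism. By Lemma \ref{stab}(ii), the nontrivial characters in its complexification are $\xi$ and $\xi^{-1}$, with $\xi$ faithful. Conjugation by an element preserving the component must send $\xi$ to $\xi^{\pm1}$. It therefore acts on $C$ as the identity or by inversion. Hence the centralizer of $C$ has index at most $2\beta$ in $G$.

\medskip
\noindent\emph{Step 3: the rotation group is almost cyclic.}
Replace $G$ by the subgroup of elements which centralize $C$ and have zero rotation number for every rigid class. If $p$ is odd, require zero rotation number for $s^*$ as well. By Step 2 and Lemmas \ref{free} and \ref{odd}, this subgroup has bounded index. Replace $G_0$ by its intersection with the new $G$. Now $C$ is central in $G$, the index $[G_0:C]$ still divides $\kappa$, and $(\rho_{s^*},\rho_u)$ embeds $G/G_0$ in $T^2$.

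We claim that $G/G_0$ has a cyclic subgroup of bounded index. If $p$ is odd, then $G/G_0\cong\rho_u(G)$ is cyclic. If $p=2$, write $G/G_0\cong\Z/r'\times\Z/r$ with $r$ dividing $r'$. We have to bound $r$, so we may assume that $r\geq2\kappa^2$.

Choose $g_1,g_2\in G$ whose images form a basis of the subgroup $(\Z/r)^2$ of $G/G_0$. The commutator subgroup of $G/C$ lies in $G_0/C$, so the conjugacy classes of $G/C$ have at most $\kappa$ elements. Since $G$ is a $2$-group and $\kappa$ is a power of $2$, it follows that $g_1^\kappa$ is central modulo $C$. Hence $h=[g_1^\kappa,g_2]$ lies in the central subgroup $C$. Moreover $g_1^{\kappa r}\in C$, so
\[
h^r=[g_1^{\kappa r},g_2]=1 .
\]
Let $w$ be the power of $2$ with $r\leq w^2\leq2r$. Then $[g_1^{\kappa w},g_2^{w}]=h^{w^2}=1$. So $g_1^{\kappa w}$ and $g_2^{\kappa w}$ generate an abelian group, whose image in $G/G_0$ is $(\Z/q)^2$ with
\[
q=\frac r{\kappa w}\geq\frac1\kappa\sqrt{\frac r2}.
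\]
Every quotient of a finite abelian group is isomorphic to one of its subgroups, so $G$ contains a copy of $(\Z/q)^2$. By Corollary \ref{rank}, $q$ is bounded. Hence $r$ is bounded, which proves the claim.

\medskip
Finally, choose $g\in G$ whose image generates a cyclic subgroup of bounded index $c'$ in $G/G_0$. Since $C$ is central, $\langle g,C\rangle$ is abelian, and its index in $G$ is at most $c'\kappa$. Therefore $\Diff(X')$ is Jordan.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Assadi and D. Burghelea, \emph{Examples of asymmetric differentiable manifolds}, Math. Ann. 255 (1981), 423--430.

\bibitem{Br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CWY} S. Cappell, S. Weinberger and M. Yan, \emph{Closed aspherical manifolds with center}, J. Topol. 6 (2013), 1009--1018.

\bibitem{CL} D. J. Collins and F. Levin, \emph{Automorphisms and Hopficity of certain Baumslag--Solitar groups}, Arch. Math. 40 (1983), 385--400.

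\bibitem{CPS1} B. Csik\'os, L. Pyber and E. Szab\'o, \emph{Diffeomorphism groups of compact 4-manifolds are not always Jordan}, arXiv:1411.7524.

\bibitem{CPS2} B. Csik\'os, L. Pyber and E. Szab\'o, \emph{Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent}, arXiv:2204.13375.

\bibitem{DS} J. Daura Serrano, \emph{Actions of large finite groups on aspherical manifolds}, arXiv:2407.13602.

\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{vL} W. van Limbeek, \emph{Towers of regular self-covers and linear endomorphisms of tori}, Geom. Topol. 22 (2018), 2427--2464.

\bibitem{M10} I. Mundet i Riera, \emph{Jordan's theorem for the diffeomorphism group of some manifolds}, Proc. Amer. Math. Soc. 138 (2010), 2253--2262.

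\bibitem{M17} I. Mundet i Riera, \emph{Non Jordan groups of diffeomorphisms and actions of compact Lie groups on manifolds}, Transform. Groups 22 (2017), 487--501.

\bibitem{M19} I. Mundet i Riera, \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}, J. Topol. 12 (2019), 744--758.

\bibitem{M21} I. Mundet i Riera, \emph{Discrete degree of symmetry of manifolds}, arXiv:2112.05599.

\bibitem{M22} I. Mundet i Riera, \emph{Jordan property for homeomorphism groups and almost fixed point property}, Publ. Mat. 68 (2024).

\bibitem{M23} I. Mundet i Riera, \emph{Actions of large finite groups on manifolds}, arXiv:2303.07784.

\bibitem{Za} Yu. G. Zarhin, \emph{Theta groups and products of abelian and rational varieties}, Proc. Edinb. Math. Soc. 57 (2014), 299--304.

\bibitem{Zi} B. Zimmermann, \emph{On Jordan type bounds for finite groups acting on compact 3-manifolds}, Arch. Math. 103 (2014), 195--200.

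\end{thebibliography}

\end{document}
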